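\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cc}{\mathfrak c}

\title[Graph colourings and $G_\delta$-tightness]{A short proof of Usuba's theorem on $G_\delta$-tightness by graph colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usuba proved in ZFC that there is a normal countably tight $T_1$ space whose $G_\delta$-modification has tightness greater than $\cc=2^\omega$. We give a one-page proof that uses only the compactness of products of finite sets. The space consists of the edges of the complete graph on $\cc^+$ vertices and one further point. We also give a proof without forcing of Usuba's companion theorem on $\omega_1$-strongly compact cardinals.
\end{abstract}

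\maketitle

\section{Introduction}

The \emph{tightness} $t(X)$ of a space $X$ is the least infinite cardinal $\kappa$ such that, whenever $p\in\overline B$, there is $C\subseteq B$ with $|C|\le\kappa$ and $p\in\overline C$. The space is \emph{countably tight} if $t(X)=\omega$. The \emph{$G_\delta$-modification} $X_\delta$ has the same points as $X$ and has the $G_\delta$-subsets of $X$ as a base. We write $\overline B^{\delta}$ for the closure of $B$ in $X_\delta$.

\subsection*{Known results}
Bella and Spadaro \cite{BS} asked whether $t(X_\delta)\le 2^{t(X)}$ for every Hausdorff space. Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss \cite{DJSSW} proved this for regular Lindel\"of spaces; see \cite{BS2} for a generalization. From a non-reflecting stationary set of $\omega$-limits in a regular cardinal $\kappa$, the authors of \cite{DJSSW} also built a Fr\'echet space with $t(X_\delta)=\kappa$. They asked for a ZFC example of a countably tight Hausdorff space with $t(X_\delta)>\cc$.

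Usuba \cite[Theorem 1.3]{U} found such an example, which is moreover normal. His proof is the only earlier ZFC proof that we know. It starts from $C_p(K)$, where $K$ is the space of fine ultrafilters on $\mathcal P_\kappa\lambda$. It uses the Arhangel'ski\u\i--Pytkeev theorem, elementary submodels, a transfinite partition argument, and the generic ultrapower by a precipitous filter. The later examples of Chen-Mertens and Szeptycki \cite{CS} are Fr\'echet, but need additional hypotheses such as $\square(\kappa)$.

\subsection*{What is new}
We give a short, self-contained proof of Usuba's theorem that uses none of these tools. It also yields an example of the least possible cardinality.

\begin{mainthm}\label{A}
There is a normal countably tight $T_1$ space $X$ with
\[
t(X_\delta)=|X|=\cc^+ .
\]
\end{mainthm}

Section~\ref{main} contains the whole proof. Its combinatorial ingredients are classical. They are the compactness argument of de Bruijn and Erd\H os \cite{dBE} and the coding of vertices by reals that underlies $\cc\not\to(3)^2_\omega$ and the shift graphs of Erd\H os and Hajnal \cite{EH}. On a countable vertex set, the ideal that we use is known as $\mathcal G_{fc}$; see \cite{H}. Spaces with one non-isolated point also appear in \cite{CS,DJSSW,U}. The new observation is that this ideal, taken on $\cc^+$ vertices, solves the problem.

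Section~\ref{second} is a supplement and is not needed for Theorem~\ref{A}. It reproves the second theorem of \cite{U} by the same pattern, without function spaces or forcing.

\section{Proof of Theorem~\ref{A}}\label{main}

\subsection*{The space of an ideal}
Let $I$ be an ideal on a set $A$, that is, a family of subsets closed under taking subsets and finite unions. Write $I_\sigma$ for the family of countable unions of members of $I$.

Suppose that $I$ contains all singletons. Let $X(I)=A\cup\{\infty\}$, where the points of $A$ are isolated and the neighbourhoods of $\infty$ are the sets $X(I)\setminus B$ with $B\in I$. This space is $T_1$. It is normal because, of two disjoint closed sets, one omits $\infty$ and is therefore clopen. For $B\subseteq A$, the definitions give
\begin{equation}\label{dict}
\infty\in\overline B\iff B\notin I,
\qquad\qquad
\infty\in\overline B^{\delta}\iff B\notin I_\sigma .
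\end{equation}

\subsection*{The example}
Let $V$ be a set of size $\cc^+$, and let $A=[V]^2$ be the set of edges of the complete graph on $V$. A \emph{colouring} of $E\subseteq A$ is a function $c$ on $V$ such that $c(u)\ne c(v)$ whenever $\{u,v\}\in E$. Put
\[
I=\{E\subseteq A : E\text{ has a colouring with finitely many colours}\}.
\]
If $c$ colours $E$ and $c'$ colours $E'$, then $v\mapsto(c(v),c'(v))$ colours $E\cup E'$. So $I$ is an ideal, and it clearly contains all singletons. Let $X=X(I)$, a normal $T_1$ space of size $\cc^+$.

\medskip
\noindent\textbf{(a) $X$ is countably tight.}
By \eqref{dict}, we must show that every set of edges $E\notin I$ has a countable subset outside $I$. Fix an integer $k\ge1$. The sets
\[
\{c\in k^V: c(u)\ne c(v)\},\qquad \{u,v\}\in E,
\]
are closed in the compact space $k^V$ and have empty intersection. So some finite $E_k\subseteq E$ has no colouring with $k$ colours. The countable set $\bigcup_k E_k$ is then not in $I$.

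\medskip
\noindent\textbf{(b) $A\notin I_\sigma$.}
Suppose that $A=\bigcup_{n<\omega}E_n$ and that $c_n\colon V\to\omega$ colours $E_n$. Any two distinct vertices form an edge of some $E_n$. So $v\mapsto(c_n(v))_{n<\omega}$ is an injection of $V$ into $\omega^\omega$, contradicting $|V|>\cc$.

\medskip
\noindent\textbf{(c) If $E\subseteq A$ and $|E|\le\cc$, then $E\in I_\sigma$.}
At most $\cc$ vertices lie on edges of $E$. Choose $r_v\in\{0,1\}^\omega$ for $v\in V$ so that these vertices receive distinct sequences. Then $E$ is the union of the sets
\[
\{\{u,v\}\in E: r_u(n)\ne r_v(n)\},\qquad n<\omega,
\]
and $v\mapsto r_v(n)$ colours the $n$th set with two colours.

\medskip
By \eqref{dict}, (b) and (c), the point $\infty$ lies in $\overline A^{\delta}$, but not in $\overline E^{\delta}$ for any $E\subseteq A$ of size at most $\cc$. Hence $\cc<t(X_\delta)\le|X|=\cc^+$. \qed

\section{Supplement: larger values of the tightness}\label{second}

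All filters below are proper. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter. A regular uncountable cardinal is \emph{weakly Mahlo} if the regular cardinals below it form a stationary subset of it.

\begin{mainthm}[{Usuba \cite[Theorem 1.4]{U}}]\label{B}
\leavevmode
\begin{enumerate}
\item[(i)] If $\kappa$ is $\omega_1$-strongly compact, then $t(X_\delta)\le\kappa$ for every countably tight space $X$.
\item[(ii)] Suppose that there is no weakly Mahlo cardinal below $\cc$, and no $\omega_1$-strongly compact cardinal below the cardinal $\nu$. Then there is a normal countably tight $T_1$ space $X$ with $t(X_\delta)\ge\nu$.
\end{enumerate}
\end{mainthm}

We quote one result, and only for a boundary case of (ii): the least $\omega_1$-strongly compact cardinal, if it exists, is a limit cardinal (Bagaria and Magidor \cite{BM}).

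\begin{proof}[Proof of \textup{(i)}]
This is the argument of \cite{DJSSW,U}, included for completeness. In any space, $p\notin\overline B^{\delta}$ if and only if there is $f\colon B\to\omega$ such that $p$ is in the closure of no fibre of $f$.

Let $A\subseteq X$ and $p\in X$, and suppose that each $B\in S=[A]^{\le\kappa}$ has such a function $f_B$. The sets $\{B\in S:C\subseteq B\}$, for $C\in S$, generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $U$. For $a\in A$, let $f(a)$ be the value that $f_B(a)$ takes for $U$-almost all $B$. By countable completeness, every countable subset of a fibre of $f$ lies in a fibre of some $f_B$. By countable tightness, $p$ is in the closure of no fibre of $f$. Thus $p\notin\overline A^{\delta}$.
\end{proof}

Part (ii) uses a classical fact on saturated ideals, which goes back to Ulam, Tarski and Solovay; see \cite[\S16]{K}. A direct proof is given in the appendix.

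\begin{lemma}
Suppose that there is no weakly Mahlo cardinal below $\cc$. Let $N$ be a $\sigma$-ideal on a set $S\notin N$, and call the subsets of $S$ outside $N$ \emph{positive}. If every disjoint family of positive sets is countable, then some positive set cannot be partitioned into two positive sets.
\end{lemma}

\begin{proof}[Proof of \textup{(ii)}]
We may assume that $\nu$ is uncountable. It suffices to construct, for each uncountable $\kappa$ that is not $\omega_1$-strongly compact, a normal countably tight $T_1$ space with $t(X_\delta)\ge\kappa$. Indeed, either we can take $\kappa=\nu$, or $\nu$ is the least $\omega_1$-strongly compact cardinal. In the second case $\nu$ is a limit cardinal, and we take the topological sum of the spaces for all uncountable $\kappa<\nu$.

Fix a $\kappa$-complete filter $F$ on a set $S$ that extends to no countably complete ultrafilter. As in \cite{U}, we use a compact space of ultrafilters: let $K\subseteq\beta S$ consist of those that extend $F$. Let $A=\omega^S$. For $n\ge1$, call $B\subseteq A$ \emph{$n$-bounded} if there are $U_1,\dots,U_n\in K$ such that
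\begin{equation}\label{bdd}
\{s\in S:f(s)\le n\}\in U_1\cup\dots\cup U_n
\end{equation}
for every $f\in B$. The union of an $n$-bounded set and an $m$-bounded set is $(n+m)$-bounded. So the sets that are $n$-bounded for some $n$ form an ideal $I$. By \eqref{dict}, the next three statements show that $X(I)$ is as required.

\smallskip
\emph{Every $B\subseteq A$ with $|B|<\kappa$ is in $I_\sigma$.} (In particular, $I$ contains all singletons.)
There are fewer than $\kappa$ finite intersections of fibres of members of $B$. By $\kappa$-completeness, those whose complements belong to $F$ do not cover $S$. Choose a point $s$ outside all of them. Then $F$, together with the fibres $f^{-1}\{f(s)\}$ for $f\in B$, has the finite intersection property. Extend this family to some $U\in K$. For each $n\ge1$, the tuple $(U,\dots,U)$ shows that $\{f\in B:f(s)\le n\}$ is $n$-bounded.

\smallskip
\emph{Every $B\subseteq A$ outside $I$ has a countable subset outside $I$.}
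For each $f$, condition \eqref{bdd} defines a closed subset of the compact space $K^n$. So, for each $n$, some finite $B_n\subseteq B$ is not $n$-bounded. Then $\bigcup_nB_n\notin I$.

\smallskip
\emph{$A\notin I_\sigma$.}
Otherwise there are $U_i\in K$, for $i<\omega$, such that every $f\in A$ is bounded on some member of $\bigcup_iU_i$. Let $J$ be the ideal of subsets of $S$ that belong to no $U_i$, and let $N=J_\sigma$.

We have $S\notin N$. Indeed, if $S=\bigcup_nY_n$ with all $Y_n\in J$, then the function $s\mapsto\min\{n:s\in Y_n\}$ is bounded only on members of $J$, contrary to the choice of the $U_i$. Moreover, each positive set belongs to some $U_i$, and no $U_i$ contains two disjoint sets. So every disjoint family of positive sets is countable.

By the Lemma, some positive set $Y$ cannot be partitioned into two positive sets. Then $\{Z\subseteq S:Y\setminus Z\in N\}$ is a countably complete ultrafilter. It extends $F$, because complements of members of $F$ lie in $J$. This contradicts the choice of $F$.
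\end{proof}

\begin{remark}
Usuba also asks whether the hypothesis on weakly Mahlo cardinals can be dropped, and whether there is a Fr\'echet example in ZFC. We do not settle these questions. The space of Section~\ref{main} is not Fr\'echet: every infinite set of edges contains an infinite star or an infinite matching, and both are $2$-colourable.
\end{remark}

\appendix
\section{The classical lemma used for Theorem~\ref{B}}

The argument is standard. Call the members of $N$ \emph{null}. Suppose, for a contradiction, that every positive set can be partitioned into two positive sets.

\medskip
\noindent\emph{Step 1: $S$ is a union of at most $\cc$ null sets.}
Build a tree of subsets of $S$, indexed by binary sequences of countable length. Start with $S$, split each positive node into two positive halves, take intersections at limit levels, and stop at null nodes. The tree has at most $2^{<\omega_1}=\cc$ nodes. Every $s\in S$ lies in a null node. Otherwise the branch followed by $s$ would have length $\omega_1$, and the halves discarded along it would be $\omega_1$ disjoint positive sets.

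\medskip
\noindent\emph{Step 2: a pressing-down property.}
Let $\mu\le\cc$ be the least cardinal such that some union of $\mu$ null sets is positive. By minimality, $\mu$ is regular, and it is uncountable because $N$ is a $\sigma$-ideal. Call $h\colon Y\to\mu$ \emph{good} if $Y$ is positive and all fibres of $h$ are null. Good functions exist by the choice of $\mu$. Write $g\prec h$ if $\operatorname{dom}g\subseteq\operatorname{dom}h$ and $g(s)<h(s)$ for all $s\in\operatorname{dom}g$.

Some good $h$ has no good $g\prec h$. Suppose not. Given a good $h$, take a maximal family of good functions $g\prec h$ with disjoint domains. The family is countable. Its domains cover $\operatorname{dom}h$ up to a null set, since the restriction of $h$ to a positive remainder would be good and would let us enlarge the family. So its union is a good $h'\prec h$ with $\operatorname{dom}h\setminus\operatorname{dom}h'$ null. Repeat this $\omega$ times. At a point common to all the domains we get an infinite decreasing sequence of ordinals, which is impossible.

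Fix a good $h$ with no good $g\prec h$. Call $T\subseteq\mu$ \emph{negligible} if $h^{-1}(T)$ is null, and use ``almost all'' accordingly. The set $\mu$ is not negligible. Unions of fewer than $\mu$ negligible sets are negligible, and so are bounded sets. Moreover:
\begin{itemize}
\item[$(*)$] If $T\subseteq\mu$ and $r\colon T\to\mu$ satisfies $r(\alpha)<\alpha$ on $T$, then there is $\rho<\mu$ such that $r(\alpha)<\rho$ for almost all $\alpha\in T$.
\end{itemize}
Indeed, $r\circ h$ has only countably many positive fibres. Choose $\rho<\mu$ above the corresponding values. The restriction $g$ of $r\circ h$ to the set where $r\circ h\ge\rho$ has null fibres and satisfies $g\prec h$. So its domain is null.

It follows that every set $T\subseteq\mu$ disjoint from a club $D\subseteq\mu$ is negligible. To see this, apply $(*)$ to $r(\alpha)=\sup(D\cap\alpha)$ on $T\setminus\{0\}$, and note that each set $\{\alpha:r(\alpha)<\rho\}$ is bounded.

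\medskip
\noindent\emph{Step 3: the contradiction.}
Partition the limit ordinals in $(\omega,\mu)$ into the set $T_0$ of those with $\operatorname{cf}\alpha<\alpha$ and the set $T_1$ of regular cardinals. These two sets together form a club, so one of them, call it $T$, is not negligible. For $\alpha\in T$ choose a club $C_\alpha\subseteq\alpha$ as follows. If $T=T_0$, let $C_\alpha$ have order type less than $\alpha$. If $T=T_1$, let $C_\alpha$ be disjoint from $T_1$, which is possible because $\alpha<\cc$ is not weakly Mahlo. Put
\[
D=\{\xi<\mu:\xi\in C_\alpha\text{ for almost all }\alpha\in T\}.
\]
For each $\gamma<\mu$,
\begin{equation}\label{initial}
\gamma<\alpha\quad\text{and}\quad D\cap\gamma\subseteq C_\alpha
\qquad\text{for almost all }\alpha\in T.
\end{equation}
Hence $D$ is closed. To see that $D$ is unbounded, start with any $\xi_0<\mu$. Given $\xi_n$, apply $(*)$ to $\alpha\mapsto\min(C_\alpha\setminus(\xi_n+1))$ on $T\setminus(\xi_n+1)$. This gives $\xi_{n+1}\in(\xi_n,\mu)$ such that $C_\alpha$ meets $(\xi_n,\xi_{n+1})$ for almost all $\alpha\in T$. Then $\sup_n\xi_n\in D$.

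If $T=T_1$, then $T$ is disjoint from the club $D$ and so is negligible, a contradiction. If $T=T_0$, then $(*)$ gives $\rho<\mu$ such that $C_\alpha$ has order type less than $\rho$ for almost all $\alpha\in T$. This contradicts \eqref{initial} for any $\gamma<\mu$ such that $D\cap\gamma$ has order type at least $\rho$. \qed

\begin{thebibliography}{99}

\bibitem{BM} J. Bagaria and M. Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. 79 (2014), 266--278.

\bibitem{BS} A. Bella and S. Spadaro, \emph{Cardinal invariants for the $G_\delta$ topology}, arXiv:1707.04871.

\bibitem{BS2} A. Bella and S. Spadaro, \emph{Upper bounds for the tightness of the $G_\delta$-topology}, arXiv:1911.11461.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. 13 (1951), 369--373.

\bibitem{CS} W. Chen-Mertens and P. J. Szeptycki, \emph{The effect of forcing axioms on the tightness of the $G_\delta$-modification}, arXiv:1910.10629.

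\bibitem{DJSSW} A. Dow, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy and W. Weiss, \emph{On the tightness of $G_\delta$-modifications}, arXiv:1805.02228.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{On chromatic number of infinite graphs}, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{H} M. Hru\v s\'ak, \emph{Combinatorics of filters and ideals}, in: Set Theory and Its Applications, Contemp. Math. 533, Amer. Math. Soc., 2011, 29--69.

\bibitem{K} A. Kanamori, \emph{The Higher Infinite}, Springer, 1994.

\bibitem{U} T. Usuba, \emph{A note on the tightness of $G_\delta$-modifications}, arXiv:1904.00322.

\end{thebibliography}

\end{document}
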